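\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}\newcommand{\fT}{\mathfrak T}
\newcommand{\sA}{\mathscr A}\newcommand{\Aff}{\mathbb A}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\Gm}{\mathbb G_m}
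\newcommand{\vir}{\mathrm{vir}}\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Nm}{Nm}\DeclareMathOperator{\gl}{gl}

\title{Twisted expansions and degeneration formulas in higher rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct proper moduli stacks of torsion-free sheaves of any rank on twisted expansions, and prove a degeneration formula for their virtual classes, in two situations. The first is an arbitrary simple degeneration of surfaces, with sheaves twisted by a gerbe that is totally ramified along the double curve. Here the two halves are glued over Prym varieties. The second includes threefolds fibred in K3 surfaces, where the formula is the intersection formula proposed by Donaldson and Thomas. The first formula also computes invariants of ordinary stable sheaves, for instance on surfaces in $\PP^3$.
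\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Expansions and moduli of sheaves}
Consider a projective family $X\to B$ of complex varieties of dimension $n$, with smooth total space and one-dimensional base. Suppose that its only singular fibre, over $b_0$, is a transverse union $Y_1\cup_DY_2$, with $Y_1$, $Y_2$ and $D$ smooth and connected. We call this a \emph{simple degeneration}. By inserting chains of $\PP^1$-bundles along $D$, Jun Li expressed the Gromov--Witten invariants of a smooth fibre through invariants of the pairs $(Y_i,D)$ \cite{Li1,Li2}. Li and Wu carried the method over to quotients and stable pairs, and so to Donaldson--Thomas theory in rank one \cite{LW}.

For stable sheaves of rank $r\ge2$ the question is older than these results. Donaldson asked for an algebraic version of Floer's gluing theory for surfaces \cite{Do}. Donaldson and Thomas proposed that the count of bundles on a degenerating Calabi--Yau threefold is the intersection number of two Lagrangians in a moduli space of sheaves on $D$ \cite{DT}. Li raised the problem for his expansions in \cite[Section~5]{Li1}. The difficulty is that stability is not local. It cannot be tested on $Y_1$ and $Y_2$ separately, and the restriction of a stable sheaf to $D$ need not lie in a proper moduli space.

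We show that the \emph{twisted} expansions of \cite{AF,ACFW} overcome this difficulty for a large class of problems. A gerbe on the smooth fibre need not extend over $Y_1\cup_DY_2$, but it always extends over the twisted special fibre. If it is sufficiently ramified, a twisted sheaf of rank $r$ restricts on the double locus to a line bundle on a cyclic cover of $D$. No destabilizing subsheaf can then exist anywhere on the expansion.

\subsection{The work of Kuhn and Nesterov}
Kuhn \cite{Ku} answered Donaldson's question for surfaces fibred over a curve, when the degeneration is that of the base curve. Nesterov \cite{Ne} treated products of a surface and a curve by means of quasimaps. In both cases $D$ is a fibre, so its normal bundle is trivial. We know of no earlier degeneration formula for unframed torsion-free sheaves of rank at least two without this restriction.

Degenerations of rank two bundles were used by Gieseker and Li to prove irreducibility theorems \cite{GL}. Sheaves of dimension two on threefolds are studied in \cite{GS,Sh}; the general formula of \cite{Sh} takes compactness and a product decomposition as hypotheses. A logarithmic theory of coherent sheaves is developed in \cite{DHKMS}.

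\subsection{Ramified gerbes and fibrations}\label{sec:situations}
Fix $r\ge 2$ and a relatively ample line bundle $H$ on $X$. A smooth fibre $X_b$ near the singular one contains the circle bundle $\Sigma\to D$ of $N_{D/Y_1}$. The part of $\Sigma$ over a loop in $D$ is called a \emph{rim torus}. We work in one of the following two situations.

\smallskip\noindent\textbf{(R) The ramified situation.} Here $n=2$, and we are given a class $w\in H^2(X_b,\ZZ/r)$ which is \emph{totally ramified}: evaluation on rim tori gives a surjection $H_1(D,\ZZ)\to\ZZ/r$. This surjection defines a connected cyclic \'etale cover $\widetilde D\to D$. We count torsion-free $w$-twisted sheaves of rank $r$ with trivial determinant. They compactify the $\mathrm{PGL}_r$-bundles with Stiefel--Whitney class $w$. Nothing further is assumed about the degeneration.

\smallskip\noindent\textbf{(F) The fibred situation.} Here $n$ is $2$ or $3$. The family factors through a flat morphism $f:X\to C$, where $C\to B$ is a simple degeneration of curves, and $f$ is smooth near the fibre $D$ over the node. If $n=3$ we assume that $K_D$ is trivial or that $K_D\cdot H<0$. We are given a line bundle $L$ on $X$ with $L\cdot H^{n-2}\cdot D$ prime to $r$, and a polynomial $p$. We count torsion-free sheaves of rank $r$ and determinant $L$ whose restriction to the generic fibre of $f$ is slope stable with Hilbert polynomial $p$.

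\subsection{Results: properness and gluing}
In Section~\ref{sec:defs} we replace $B$ by a local base with closed point $0$ and generic point $\eta$, and we replace $X$, $Y_i$, $D$ by root stacks $\cX$, $\cY_i$, $\cD$. We define stacks $\cM^P(\cX/B)$ and $\cM^P(\cY_i,\cD)$ of sheaves with Hilbert polynomial $P$ on expansions. We also define a stack $\cM(\cD)$ of stable sheaves on $\cD$, all of which have the same Hilbert polynomial $p$. We prove the following, in both situations.

\begin{theorem}[Properness theorem]\label{Th:proper}
\begin{enumerate}
\item The stacks $\cM^P(\cX/B)$ and $\cM^P(\cY_i,\cD)$ are Deligne--Mumford, and proper over $B$ and over $\CC$ respectively.
\item The generic fibre $\cM^P_\eta$ of $\cM^P(\cX/B)$ is a $\mu_r$-gerbe over the moduli space $M^P(X_\eta)$ of stable sheaves with the given determinant. In \textup{(R)} these are twisted sheaves and the polarization is arbitrary. In \textup{(F)} the polarization is $H+kA$, where $A$ is the class of a fibre and $k\gg0$.
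\item Restriction defines morphisms $\rho_i:\cM^P(\cY_i,\cD)\to\cM(\cD)$. The target is a $\mu_r$-gerbe over a smooth projective scheme $M(\cD)$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Degeneration theorem]\label{Th:deg}
These stacks carry virtual classes, and in the rational Chow group of the special fibre $\cM_0^P$ we have
\[
\operatorname{sp}[\cM^P_\eta]^{\vir}=\sum_{P_1+P_2-p=P}\gl_*\Delta^!\Bigl([\cM^{P_1}(\cY_1,\cD)]^{\vir}\times[\cM^{P_2}(\cY_2,\cD)]^{\vir}\Bigr).
\]
Here $\operatorname{sp}$ is specialization, $\Delta$ is the diagonal of $\cM(\cD)$, and $\gl$ is the finite morphism which glues two sheaves along $\cD$. The sum is finite.
\end{theorem}

Situation (F) with $n=2$ is in substance Kuhn's theorem. It is included because the proof is the same.

\subsection{Prym varieties and Lagrangians}
Write $T$ for the virtual tangent complex $R\Hom(E,E)_0[1]$. Let $\Phi$ be a multiplicative characteristic class with $\Phi(\cO)=1$. For example, the total Chern class gives the virtual Euler characteristics of Vafa--Witten theory. Define the \emph{relative invariant}
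\[
Z_i^P=r\cdot\rho_{i*}\bigl(\Phi(T)\cap[\cM^P(\cY_i,\cD)]^{\vir}\bigr)\in A_*(M(\cD)).
\]

\begin{corollary}\label{Cor:numbers}
We have
\begin{equation}\label{eq:numbers}
\int_{[M^P(X_\eta)]^{\vir}}\Phi(T)=\sum_{P_1+P_2-p=P}\ \int_{M(\cD)}\frac{Z_1^{P_1}\cdot Z_2^{P_2}}{\Phi(T_{M(\cD)})}.
\end{equation}
\begin{enumerate}
\item In \textup{(R)}, $M(\cD)$ consists of $r$ copies of the Prym variety of $\widetilde D\to D$, and the denominator is $1$.
\item In \textup{(F)}, $M(\cD)$ consists of $r$ copies of the moduli space of stable sheaves on $D$. Suppose that $n=3$, that $\omega_{X/B}$ is trivial, and that $\Phi=1$. Then the classes $Z_i^P$ have half the dimension of $M(\cD)$, and the rank $r$ Donaldson--Thomas invariants of $X_\eta$ are the sums \eqref{eq:numbers} of their intersection numbers.
\end{enumerate}
\end{corollary}

Part (2) is the formula proposed in \cite{DT}, for degenerations of K3 fibrations. It applies, for instance, to hypersurfaces of bidegree $(2,4)$ in $\PP^1\times\PP^3$, with $\PP^1$ breaking into two lines.

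Total ramification may look like a condition that excludes ordinary sheaves. It does not, because monodromy can carry an algebraic class to a totally ramified one. A general statement is Proposition~\ref{Prop:ordinary}. Here is a special case.

\begin{corollary}\label{Cor:P3}
Let $S\subset\PP^3$ be a smooth surface of degree $d\ge4$, and let $r$ be a prime not dividing $d$. Let $\Lambda$ be a line bundle on $S$ whose degree is prime to $r$ and whose class modulo $r$ is not a multiple of $H$. Then all virtual Chern numbers of the Gieseker moduli spaces $M_H(S;r,\Lambda,c_2)$ are given by \eqref{eq:numbers}, for the degeneration of $S$ to the union of a plane and a surface of degree $d-1$.
\end{corollary}

\subsection{The scope of the method}
We do not prove a formula for every class $w$ on a surface, nor for Calabi--Yau degenerations in which $D$ has nontrivial normal bundle. In those cases decomposable sheaves can occur on $\cD$, and we would expect correction terms. The same restriction appears in gauge theory: total ramification excludes reducible flat connections on $\Sigma$, as does Floer's admissibility condition \cite{BD}.

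Several ingredients are borrowed. That a nontrivial Brauer class makes stability automatic is the basis of \cite{HS}; see also \cite{Lb2}. Flattening by toric modifications goes back to \cite{Te}, and underlies \cite{LW}. The treatment of the nodes in Section~\ref{sec:limF} is the purity argument of \cite{AV}.

\section{Definitions of the stacks}\label{sec:defs}

\subsection{The twisted degeneration}\label{sec:twisted}
Let $t$ be a local parameter at $b_0$. From now on $B$ denotes the spectrum of the local ring of the curve $s^r=t$ at the point $0$ over $b_0$, or of an \'etale neighbourhood of that point. Everything below is of finite type over $B$ and extends over an open curve, which is how cycles over $B$ are to be understood.

Take the $r$-th roots of the divisors $Y_1$ and $Y_2$ in $X$. The resulting stack maps to the $r$-th root of $b_0$ in the original base, and we let $\cX$ be its pullback to $B$. Near $D$ it is \'etale locally
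\[
\bigl[\{uv=s\}\times\Aff^{n-1}\big/\mu_r\bigr],\qquad \zeta\cdot(u,v)=(\zeta u,\zeta^{-1}v).
\]
The generic fibre is $X_\eta$. The special fibre is $\cY_1\cup_\cD\cY_2$, where $\cY_i=Y_i(\sqrt[r]{D})$. The stack $\cD$ is a $\mu_r$-gerbe over $D$, and we call this $\mu_r$ the \emph{ghost group}.

The definitions of \cite[Section~2]{ACFW} allow the target to be a stack, so they apply to $\cX/B$ and $(\cY_i,\cD)$. The expansions of these stacks are the twisted expansions of $X$ and $(Y_i,D)$ with all twisting orders equal to $r$. They are parametrized by the stacks $\fT_B=\fT\times_\sA B$ and $\cT$ of \emph{untwisted} expansions, where $\sA=[\Aff^1/\Gm]$. We use the following facts from \cite{ACFW}.

The stacks $\fT_B$ and $\cT$ are smooth and algebraic, of dimensions $1$ and $0$. The first has charts with coordinates $t_0,\dots,t_\ell$, in which $s=t_0\cdots t_\ell$. An expansion $\cX'$ of $\cX$ or of $(\cY_i,\cD)$ is the pullback of an expansion $\sA'$ of the universal degeneration or pair. In our case the morphism $\cX'\to\sA'$ is smooth.

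A \emph{bubble} is one of the inserted components $\pi:\cP\to\cD$. It is a $\PP^1$-bundle with two sections $\cD_\pm$. An expansion with $\ell$ bubbles has automorphism group $\Gm^\ell$. By \emph{special divisors} we mean the splitting divisors together with the distinguished divisor of an expanded pair.

Let $R$ be a discrete valuation ring with uniformizer $\varpi$. An expansion over $R$ is given by non-units $t_i\in R$, one for each splitting divisor of the closed fibre, whose product is $s$ in the case of a degeneration. Near the $i$-th splitting divisor, $\sA'$ is the quotient of $\Spec R[u,v]/(uv-t_i)$ by $\Gm$. Near the distinguished divisor it is the quotient of $\Spec R[u]$.

\subsection{Sheaves on the double locus}
In (R), let $\cG\to\cX$ be a $\mu_r$-gerbe extending $w$. It exists by Proposition~\ref{Prop:flux}. In (F), let $\cG$ be the trivial gerbe. A \emph{twisted sheaf} on a stack over $\cX$ is a coherent sheaf on the pullback of $\cG$ on which $\mu_r$ acts with weight one. In (F) this is just a coherent sheaf. The determinant of a perfect twisted sheaf of rank $r$ descends from the gerbe.

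Consider (R). The stabilizers of $\cG$ along $\cD$ are central extensions of the ghost group by $\mu_r$, so they are abelian. Their characters of weight one form a $\ZZ/r$-torsor over $D$. By Proposition~\ref{Prop:flux} this is the connected cover $\sigma:\widetilde D\to D$. The curve $\widetilde D$ has trivial Brauer group. Hence there is a twisted line bundle $\cL$ on $\cD\times_D\widetilde D$ on which the stabilizers act by the tautological character. Decomposition into eigensheaves shows that
\begin{equation}\label{eq:cover}
G\longmapsto\sigma_*(G\otimes\cL)
\end{equation}
is an equivalence from coherent sheaves on $\widetilde D$ to twisted sheaves on $\cD$. It multiplies ranks by $r$ and commutes with base change. If $G$ is a line bundle, its image has determinant $\Nm(G)\otimes\det\sigma_*\cL$.

Choose $L=\cO(k\cY_1)$ so that the ghost group acts trivially on $L^{-1}\otimes\det\sigma_*\cL$. Then $L$ is trivial on $X_\eta$, and
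\begin{equation}\label{eq:weight}
\text{the ghost group acts trivially on } L^{-1}\otimes\det F
\end{equation}
for every locally free twisted sheaf $F$ of rank $r$ on $\cD$. We call all such $F$ \emph{stable}.

In (F) we have $\cD=D\times B\mu_r$. A sheaf on a smooth fibre of $f$ is called \emph{stable} if it is torsion-free and slope stable, of rank $r$ and Hilbert polynomial $p$. A stable sheaf on $\cD$ is a stable sheaf on $D$ tensored with a character.

\begin{definition}
The stack $\cM(\cD)$ parametrizes stable sheaves $F$ on $\cD$ together with an isomorphism $\det F\simeq L|_\cD$.
\end{definition}

\begin{lemma}\label{Lem:MD}
The stack $\cM(\cD)$ is a $\mu_r$-gerbe over a smooth projective scheme $M(\cD)$, which is as described in Corollary~\ref{Cor:numbers}.
\end{lemma}
\begin{proof}
In (R), the equivalence \eqref{eq:cover} identifies $M(\cD)$ with a fibre of the norm map. The kernel of the norm map of a connected cyclic \'etale cover of degree $r$ has $r$ components, each a translate of the Prym variety.

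In (F) there is one copy of the moduli space of stable sheaves on $D$ for each character. This space is projective by coprimality. It is smooth because $\Ext^2(F,F)_0=0$; for $n=3$ this follows from Serre duality and the assumption on $K_D$.
\end{proof}

Fix a twisted vector bundle $\cV$ on $\cX$ whose fibres contain every weight one character of every stabilizer. In (R) it exists by \cite[Theorems~4.4 and~5.3]{Kr}. In (F) we take $\cV=\bigoplus_{a=0}^{r-1}\cO(a\cY_1)$. The Hilbert polynomial of a twisted sheaf $E$ is
\[
P(E)(m)=\chi(E\otimes\cV^\vee\otimes H^m),
\]
with $\cV$ and $H$ pulled back from $\cX$.

In (F), the polynomial of a sheaf on $\cD$ is that of the underlying sheaf on $D$. In (R), the line bundles on $\widetilde D$ parametrized by $\cM(\cD)$ all have the same degree. So in both cases the objects of $\cM(\cD)$ have a common Hilbert polynomial $p$.

\subsection{Expanded sheaves}
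\begin{lemma}\label{Lem:index}
In \textup{(R)}, a twisted sheaf on $\cD$, on a component of an expansion, or on $X_\eta$ has rank divisible by $r$. This remains true after any extension of the ground field.
\end{lemma}
\begin{proof}
For $\cD$ use \eqref{eq:cover}. For the other cases, recall that a reflexive sheaf on a regular stack is locally free in codimension two. On a component of an expansion, restrict the reflexive hull to the generic point of a special divisor.

A sheaf on an extension of $X_\eta$ is defined over a finitely generated field extension $K$. Choose a discrete valuation ring of $K$ dominating $B$, and write $s$ as a product of uniformizers $t_i$. The corresponding expansion has regular total space. Extend the sheaf reflexively and restrict it to the generic point of a splitting divisor.
\end{proof}

A torsion-free twisted sheaf of rank $r$ on a component of an expansion is called \emph{generically stable} under the following condition. In (F), its restriction to the generic fibre over the base curve is stable. In (R) there is no condition. By Lemma~\ref{Lem:index}, in both situations a nonzero homomorphism between generically stable sheaves is injective.

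\begin{definition}
Let $\cX'$ be an expansion over a scheme $S$. A finitely presented twisted sheaf $E$ on $\cX'$ is \emph{transversal} if it is flat over $\sA'$ and is torsion-free of rank $r$ on the geometric fibres of $\cX'\to\sA'$.

An \emph{expanded sheaf} consists of $\cX'$, a transversal $E$, and an isomorphism $\det E\simeq L$. We require that, in each geometric fibre over $S$, the sheaf $E$ be stable on the special divisors and generically stable on the components. It is \emph{minimal} if its geometric fibres have finite automorphism groups, automorphisms of $\cX'$ being included.

We write $\cM^P(\cX/B)$ and $\cM^P(\cY_i,\cD)$ for the stacks of minimal expanded sheaves with Hilbert polynomial $P$.
\end{definition}

A transversal sheaf is perfect, since $\cX'\to\sA'$ is smooth, so its determinant is defined. Over a field, transversality says that $E$ is normal to the special divisors and torsion-free on each of them and on each component. In (F), flatness over $\sA'$ along a special divisor is equivalent to flatness over the expanded base curve there.

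\begin{lemma}\label{Lem:algebraic}
These stacks are Deligne--Mumford and locally of finite type.
\end{lemma}
\begin{proof}
The stack of coherent sheaves on the universal expansion is algebraic and locally of finite type \cite{Lb1}. Transversality is an open condition by \cite[11.3.1 and 12.1.1]{EGA} and properness. Stability on the special divisors is open. In (F) it forces generic stability on the adjacent components, and on any nearby smooth fibre of $\cX'\to S$. Generic stability is open among smooth fibres as well. The choice of $\det E\simeq L$ is affine and of finite type over the remaining data. Finally, in characteristic zero the locus of finite stabilizers is open and Deligne--Mumford.
\end{proof}

We say that a bubble $\cP$ is \emph{trivial} for $E$ if $E|_\cP$ is a pullback from $\cD$.

\begin{lemma}\label{Lem:minimal}
Over an algebraically closed field, an expanded sheaf has only scalar endomorphisms on a fixed $\cX'$. It is minimal if and only if it has no trivial bubble.
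\end{lemma}
\begin{proof}
On each component the endomorphisms form a finite-dimensional domain, so they are scalars. These scalars agree along the splitting divisors. Therefore the automorphism group maps to $\Gm^\ell$ with kernel $\mu_r$.

If $\cP$ is trivial, the action of $\Gm$ on $\cP$ lifts to $E|_\cP$ and is the identity over $\cD_\pm$. So the automorphism group is infinite.

Conversely, an infinite automorphism group contains a copy of $\Gm$ acting nontrivially on some bubble, and $E|_\cP$ is equivariant for it. Over the line bundle $\cP\smallsetminus\cD_+$, the sheaf $E$ is a graded module. Its reduction $F=E|_{\cD_-}$ is simple, hence lies in a single degree. By Nakayama's lemma $\pi^*F$ surjects onto $E$ there, and the surjection is an isomorphism because both sheaves are torsion-free of rank $r$. The same holds on the other chart. Thus $E|_\cP\simeq\pi^*F(k\cD_+)$ for some $k$, and the determinant shows that $k=0$.
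\end{proof}

\section{The stacks of expanded sheaves are bounded}

We use two standard results about a polarized smooth projective variety of dimension $n$ in characteristic zero.

\smallskip\noindent\textbf{Boundedness} (Maruyama; see \cite[Theorem~4.4]{La}). Consider torsion-free sheaves whose maximal slopes are bounded above, and whose Hilbert polynomials lie in a finite set up to their constant terms. Then the constant terms are bounded above, and the sheaves with a given Hilbert polynomial form a bounded family.

\smallskip\noindent\textbf{Bogomolov's inequality} (\cite{Mi}, \cite[Theorem~3.2]{La}). Let $A$ be nef with $A\cdot H^{n-1}>0$. If $E$ is semistable for the degree $c_1\cdot A\cdot H^{n-2}$, then $\Delta(E)\cdot H^{n-2}\ge0$, where $\Delta=2\rk\cdot c_2-(\rk-1)c_1^2$.

\subsection{Sheaves on a bubble}
Let $E$ be the restriction of an expanded sheaf to a bubble $\cP$. Define its \emph{energy} to be the polynomial $\eps(E)=-P(E(-\cD_-))$.

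\begin{proposition}\label{Prop:bubble}
\begin{enumerate}
\item The energy has degree at most $n-2$. It vanishes if the bubble is trivial, and otherwise it is positive for $m\gg0$.
\item If $n=3$ and the coefficient of $m$ is given, the constant term of $\eps(E)$ is bounded below.
\item The sheaves $E$ of given energy form a bounded family.
\end{enumerate}
\end{proposition}
\begin{proof}
{\sc Step 1: an equivariant limit.} Put $F=E|_{\cD_-}$, and let $\cN$ be the normal bundle of $\cD_-$. Let $j$ be the inclusion of the complement of $\cD_+\times\{0\}$ in $\cP\times\Aff^1$. On this complement, scaling defines a flat morphism $\phi(x,\lambda)=\lambda x$ to $\cP$.

The sheaf $\cE=j_*\phi^*E$ is coherent and torsion-free, because we have removed a subset of codimension two. So it is flat over $\Aff^1$. Its fibres over $\lambda\neq0$ are the translates of $E$. Its fibre $E_0$ over $0$ is $\Gm$-equivariant and equals $\pi^*F$ away from $\cD_+$. It has no sections supported on $\cD_+$, since $\cE=j_*j^*\cE$.

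Over $\cP\smallsetminus\cD_-$ the sheaf $E_0$ is therefore a graded submodule
\[
\bigoplus_iF^i\otimes\cN^{-i}\ \subset\ \bigoplus_{i\in\ZZ}F\otimes\cN^{-i}.
\]
Here $F^i$ is a decreasing filtration of $F$, equal to $F$ for $i\ll0$ and to $0$ for $i\gg0$. The pullback $\pi^*F$ corresponds to $F^0=F$ and $F^1=0$. The \v Cech complex of the two charts computes $R\pi_*E_0(-\cD_-)$, and gives
\begin{equation}\label{eq:energy}
\eps(E)=\sum_{i\le0}P\bigl((F/F^i)\otimes\cN^{-i}\bigr)-\sum_{i\ge1}P\bigl(F^i\otimes\cN^{-i}\bigr).
\end{equation}
The determinant has degree zero on the fibres of $\pi$, so
\begin{equation}\label{eq:ranks}
\sum_{i\le0}\rk(F/F^i)=\sum_{i\ge1}\rk F^i .
\end{equation}

{\sc Step 2: the ramified situation.} Each $F^i$ has rank $0$ or $r$. By \eqref{eq:ranks}, $F^1=0$ and $F/F^i$ has finite length for $i\le0$. So \eqref{eq:energy} is a sum of positive integers, one for each $i\le 0$ with $F^i\ne F$. It vanishes only if $E_0=\pi^*F$. For given energy, the number of these terms and the lengths of the quotients are bounded. Since $F$ lies in $\cM(\cD)$, the sheaves $E_0$ form a bounded family.

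{\sc Step 3: the fibred situation.} Tensoring with $\cN$ does not change $P$. Using \eqref{eq:ranks} we may rewrite \eqref{eq:energy} as
\[
\eps(E)=\sum_i\delta(F^i),\qquad \delta(G)=\frac{\rk G}{r}\,p-P(G).
\]
The polynomial $\delta(G)$ has degree at most $n-2$, and its coefficients lie in a fixed discrete group. It vanishes for $G=0$ and $G=F$, and otherwise it is positive by stability. By \eqref{eq:ranks}, the indices with $0\neq F^i\ne F$ form an interval which is empty or contains $0$ or $1$. If it is empty then $E_0=\pi^*F$.

For $n=3$ write $\delta(G)=am+b$, with $a\ge0$. If $a=0$ and $G\ne 0,F$, then $b>0$. For given $a>0$, the boundedness theorem applied to $G$ bounds $b$ below. The sum of the coefficients $a$ bounds the number of terms with $a>0$, and this gives (2).

For either value of $n$, it follows that the energy bounds the length of the interval and leaves finitely many possibilities for each $P(F^i)$. So again the sheaves $E_0$ of given energy form a bounded family.

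{\sc Step 4: return to $E$.} If $E_0=\pi^*F$, then $R\pi_*E_0(-\cD_-)=0$. By semicontinuity the same holds for $E$, and so $E=\pi^*R\pi_*E=\pi^*F$. This completes the proof of (1).

For (3), choose a vector bundle $\mathcal W$ such that each $E_0$ in our bounded family is generated by $\Hom(\mathcal W,E_0)$ and has $\Ext^{>0}(\mathcal W,E_0)=0$. The nearby fibres of $\cE$ have the same properties and the same numerical class. They lie in finitely many projective Quot schemes \cite{OS}, and $E$ is a translate of one of them.
\end{proof}

\subsection{Sheaves on the ends}
\begin{proposition}\label{Prop:ends}
Let $W$ be $\cY_1$, $\cY_2$ or the geometric generic fibre of $\cX$. Consider the restrictions $E$ of expanded sheaves to $W$. The two leading coefficients of $P(E)$ take finitely many values, and the following hold.
\begin{enumerate}
\item The coefficient of $m^{n-2}$ in $P(E)$ is bounded above.
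\item If $n=3$ and this coefficient is given, the constant term is bounded above.
\item The sheaves $E$ with given $P(E)$ form a bounded family.
\end{enumerate}
\end{proposition}
\begin{proof}[Proof in situation \textup{(R)}]
Let $E^\flat$ be the pushforward of $\cV^\vee\otimes E$ to the coarse space of $W$, which is a smooth projective surface. It is torsion-free of fixed rank, and has Hilbert polynomial $P(E)$. Its pullback agrees with $\cV^\vee\otimes E$ away from $\cD$, and at the generic point of $\cD$ the quotient is killed by $u^{r-1}$. As $\det E$ is fixed, the degree of $E^\flat$ takes finitely many values.

Choose $m_0$ such that $\cV^\flat(m_0)$ is globally generated. Let $G\subset E^\flat$ be the maximal destabilizing subsheaf. The adjoint map $G\otimes\cV\to E$ is nonzero, so it is generically surjective by Lemma~\ref{Lem:index}. Hence $G\otimes\cV^\flat\to E^\flat$ is generically surjective, and so is a map from a sum of copies of $G(-m_0)$. This gives $\mu(G)\le\mu(E^\flat)+m_0H^2$.

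The boundedness theorem now applies to the sheaves $E^\flat$, and gives (1). Since $E$ is a quotient of $E^\flat\otimes\cV$, part (3) follows from \cite{OS}.
\end{proof}

\begin{proof}[Proof in situation \textup{(F)}]
On $\cY_i$ the ghost group acts on $E|_\cD$ through one character. So $E=\bar E(a\cD)$, with $0\le a<r$ and $\bar E$ a torsion-free sheaf on $Y_i$ of determinant $L(-aD)$. The polynomial $P(E)$ is $r$ times the ordinary Hilbert polynomial of $\bar E$, plus a multiple of $p$ depending only on $a$. We may therefore work with ordinary sheaves of fixed determinant on a smooth variety fibred over a curve.

Let $A$ be the class of a fibre. In the rest of this proof, products of two divisors are taken against $H^{n-2}$. Part (1) is Bogomolov's inequality for $A$.

Now suppose that $\Delta(E)\cdot H^{n-2}\le c$. For $\tau>0$ let $\mu_\tau$ be the slope defined by $(A+\tau H)H^{n-2}$. We follow \cite[Section~5.3]{HL}. Suppose that $E$ is $\mu_\tau$-semistable, and has a saturated subsheaf $G$ of the same slope with $0<\rk G<r$. Put $\xi=rc_1(G)-\rk(G)c_1(E)$. Bogomolov's inequality for $G$ and $E/G$ gives $-\xi^2\le r^2c/4$. On the other hand $\xi A\ne0$ by coprimality, and $\xi H=-\xi A/\tau$. Since $A^2=0$, the Hodge index theorem gives
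\[
-\xi^2\ \ge\ \frac{2(\xi A)^2}{\tau\,AH}\ \ge\ \frac{2}{\tau\,AH}.
\]
So there is a $\tau_0>0$, depending only on $c$, such that $E$ is never strictly $\mu_\tau$-semistable for $\tau\le\tau_0$.

Stability and instability are both open in $\tau$, so stability is constant on $(0,\tau_0]$. Letting $\tau$ tend to $0$, we see that on this interval it is equivalent to generic stability.

The slope for the ample class $H+kA$ is proportional to $\mu_\tau$, where $\tau=1/((n-1)k)$. The Hilbert polynomials for $H+kA$ and for $H$ differ by $km\,p(m)$. Thus (2) and (3) follow from the boundedness theorem for $H+kA$, with $k\gg0$.
\end{proof}

The last proof, together with Lemma~\ref{Lem:index}, also gives Part (2) of Theorem~\ref{Th:proper}.

\subsection{Finite type}
\begin{proposition}\label{Prop:finite-type}
The stacks $\cM^P(\cX/B)$ and $\cM^P(\cY_i,\cD)$ are of finite type.
\end{proposition}
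\begin{proof}
The generic fibre is covered by Proposition~\ref{Prop:ends}. Let $E$ be a minimal expanded sheaf over $0$, with bubbles $\cP_1,\dots,\cP_\ell$. In each bubble let $\cD_-$ be the section facing $\cY_1$. By transversality, $E$ has a filtration with graded pieces $E|_{\cY_1}$, the sheaves $E|_{\cP_i}(-\cD_-)$, and $E|_{\cY_2}(-\cD)$. Hence
\[
P=P(E|_{\cY_1})+P(E|_{\cY_2})-p-\sum_{i=1}^\ell\eps(E|_{\cP_i}).
\]
Compare coefficients of $m^{n-2}$. Those of the two ends are bounded above. Those of the energies are nonnegative and discrete. So all of them lie in a finite set, and boundedly many energies have a positive coefficient.

If $n=2$, every energy is positive by minimality, and so $\ell$ is bounded.

If $n=3$, compare constant terms as well. Those of the ends are bounded above. Those of the boundedly many energies of degree one are bounded below. The remaining energies are positive integers. Again $\ell$ is bounded, and all terms lie in a finite set.

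By Propositions~\ref{Prop:bubble} and~\ref{Prop:ends}, the restrictions of $E$ to the components lie in bounded families. Along each splitting divisor, the gluings compatible with determinants form a $\mu_r$-torsor or the empty set. This proves the claim for $\cX/B$. For a pair, omit the terms $P(E|_{\cY_2})-p$.
\end{proof}

\section{The stacks of expanded sheaves are proper}

Throughout this section $R$ is a complete discrete valuation ring with algebraically closed residue field and fraction field $K$. We allow finite extensions of $R$.

\subsection{Models and refinements}
A \emph{model} of an expansion over $K$ is an extension of it to an expansion over $R$. Models always exist. A \emph{refinement} inserts bubbles in the closed fibre without changing the generic fibre. It maps to the original model by contracting them.

We call the irreducible components of the total space of a model its \emph{pieces}. They are normal, and they meet along the splitting divisors with $t_i=0$. Near a special divisor of its closed fibre, a piece is smooth over $[S/\Gm]$, where $S$ is one of the toric surfaces
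\begin{equation}\label{eq:S}
\Spec R[u,v]/(uv-\varpi^k)\qquad\text{or}\qquad\Spec R[u].
\end{equation}
In the second case we call $u=0$ the \emph{horizontal boundary}.

The components of the closed fibre of a piece are recorded by a finite set of integers, namely the orders of the torus coordinate along them. These sets determine the model, and refinements enlarge them. In particular, two models of the same expansion have a common refinement. Also, any toric modification of $S$ supported in the closed fibre is dominated by a refinement after an extension of $R$. Expanded sheaves pull back to expanded sheaves on refinements, with the new bubbles trivial.

\begin{lemma}\label{Lem:toric}
Let $S_1$ be a modification of $S$, or of its henselization at the origin, which is an isomorphism on the generic fibre. There is a regular toric modification $S_2\to S$, supported in the closed fibre, such that $S_2\dashrightarrow S_1$ is a morphism near the $\Gm$-fixed points of the closed fibre.
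\end{lemma}
\begin{proof}
Start from the minimal resolution of $S$, which is toric. Some sequence of blow-ups at closed points dominates $S_1$. We may perform first the blow-ups at fixed points of the successive toric surfaces, and we call the result $S_2$. The remaining centres lie over non-fixed points of $S_2$.
\end{proof}

\subsection{Uniqueness of limits}
\begin{lemma}\label{Lem:lattice}
Let $W$ be a piece of a model. Let $E$ and $E'$ be the restrictions to $W$ of two expanded sheaves. Then an isomorphism $E_K\simeq E'_K$ compatible with determinants extends uniquely to $W$.
\end{lemma}
\begin{proof}
Let $\xi$ be the generic point of a component of the closed fibre. We claim that $\varpi^aE_\xi=E'_\xi$ for some $a$.

In (R), choose the least $a$ with $\varpi^aE_\xi\subset E'_\xi$. The reduction of this inclusion is nonzero, so it is an isomorphism by Lemma~\ref{Lem:index}. In (F), work over the local ring of the base curve at the image of $\xi$. The least multiple $\varpi^a$ of the given isomorphism that extends over this ring reduces to a nonzero map of stable sheaves. It is therefore an isomorphism at $\xi$.

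Comparing determinants gives $a=0$. The sheaf $E/\varpi E$ has no associated points other than the points $\xi$. So $E$ consists of the sections of $E_K$ that lie in every $E_\xi$. The same holds for $E'$.
\end{proof}

\begin{proposition}\label{Prop:separated}
The stacks $\cM^P(\cX/B)$ and $\cM^P(\cY_i,\cD)$ are separated.
\end{proposition}
\begin{proof}
Given two minimal expanded sheaves over $R$ and an isomorphism over $K$, pull them back to a common refinement. By Lemma~\ref{Lem:lattice} the isomorphism extends over each piece. The extensions agree on the horizontal boundaries, since they agree over $K$. So we obtain one expanded sheaf $E$ on the refinement.

By Lemma~\ref{Lem:minimal}, each of the two models is obtained by contracting exactly those bubbles of the closed fibre that are trivial for $E$. Hence the models coincide. Both sheaves are the pushforward of $E$, by the projection formula.
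\end{proof}

\subsection{Limits in the ramified situation}
\begin{lemma}\label{Lem:flatten}
Let $G$ be a twisted sheaf on a piece $W$, with $G_K$ flat over $\sA'_K$. After an extension of $R$ and a refinement, the pullback of $G$ modulo $\varpi$-torsion is flat over the corresponding piece of $\sA'$.
\end{lemma}
\begin{proof}
Away from the special divisors, flatness is the absence of $\varpi$-torsion. Near a special divisor, pull back along $S\to[S/\Gm]$. We obtain an equivariant sheaf on a stack of finite type over $S$, which is flat over $S_K$. By \cite[5.2.2]{RG}, its strict transform is flat over some modification $S_1\to S$ supported in the closed fibre.

Take $S_2$ as in Lemma~\ref{Lem:toric}. The strict transform on $S_2$ is flat over the fixed points, and over the generic fibre. It is also flat over the generic points of the closed fibre, as it has no $\varpi$-torsion. The set of points of $S_2$ over which it fails to be flat is constructible and $\Gm$-invariant. Each component of the closed fibre is one open orbit together with fixed points, so this set is empty. Flatness persists on a refinement dominating $S_2$.
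\end{proof}

\begin{proposition}\label{Prop:limR}
In \textup{(R)}, let $E_K$ be an expanded sheaf over $K$ and let $W$ be a piece of a model. After an extension of $R$ and a refinement, $E_K|_{W_K}$ extends to a transversal sheaf on $W$ with determinant $L$.
\end{proposition}
\begin{proof}
Restrict $E_K$ to $W_K$. It is torsion-free, and locally free along the horizontal boundary. Let $V$ be a sum of copies of $\cV$, tensored with a line bundle on $W$ that is sufficiently ample on $W_K$. Dualizing a surjection $V_K^\vee\to E_K^\vee$ gives an injection $E_K\to V_K$, whose cokernel is locally free along the horizontal boundary.

Extend the cokernel to a quotient $G$ of $V$, and apply Lemma~\ref{Lem:flatten}. The kernel $E$ of $V\to G$ is then flat over $\sA'$. Its fibres inject into those of $V$, so $E$ is transversal. It is automatically stable on the special divisors.

The given isomorphism over $K$ extends to $\det E\simeq L(Z)$, where $Z$ is a Cartier divisor supported on the closed fibre. Near a splitting divisor with $t_i\ne0$, the divisor $Z$ has equation $u^a\varpi^c$ with $a,c\in\ZZ$. The ghost group acts on $\cO(Z)$ there with weight $\pm a$. By \eqref{eq:weight}, $r$ divides $a$. Elsewhere $Z$ is locally cut out by a power $\varpi^c$.

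After an extension of $R$ of degree $r$, all the exponents $c$ are divisible by $r$ too. Thus $Z/r$ is a Cartier divisor, and $E(-Z/r)$ is the required extension.
\end{proof}

\subsection{Limits in the fibred situation}\label{sec:limF}
\begin{proposition}\label{Prop:limF}
The conclusion of Proposition~\ref{Prop:limR} holds in \textup{(F)}, with an extension that is stable on the special divisors and generically stable on the components of the closed fibre.
\end{proposition}
\begin{proof}
The piece $W$ is fibred over a twisted curve $\Gamma\to\Spec R$. Call the nodes and marked points of the closed fibre of $\Gamma$ its \emph{special points}. At each of them $\Gamma$ has an \'etale chart $S$ as in \eqref{eq:S}.

Over the open subset of $C$ where $f$ is smooth, let $M$ be the relative moduli space of stable sheaves with determinant $L$. It is projective over that subset. The stack of such sheaves with a chosen isomorphism of determinants is a $\mu_r$-gerbe over $M$.

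The sheaf $E_K$ is a flat family of stable sheaves outside finitely many unmarked points of $\Gamma_K$. After refining, these points do not specialize to special points. Apply Lemma~\ref{Lem:toric} to the graph of the rational map $\Gamma\dashrightarrow M$. After refining again, this map is a morphism near the special points.

By Langton's theorem \cite{Lt} and coprimality, $E_K$ has a stable extension over the generic point of each component of the closed fibre of $\Gamma$. After an extension of $R$ of degree $r$, we can rescale these extensions so that their determinants are $L$. We obtain a sheaf over an open set $U\subset\Gamma$ whose complement consists of finitely many closed points of the closed fibre. Shrink $U$ so that the sheaf is a flat family of stable sheaves over the closed fibre of $U$.

Let $E$ be its pushforward to $W$. It is coherent and $R$-flat, because $W$ is normal and the missing locus has codimension two. For the same reason $\det E\simeq L$ will extend, once $E$ is known to be perfect. The sheaf $E/\varpi E$ has no sections supported on the missing fibres. So $E$ is transversal away from the special points, and it remains to examine those.

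Let $S^h$ be the strict henselization of the chart at a special point, and let $S^\circ$ be its punctured spectrum. The map $S^h\to M$ lifts to a family $\cF$ of stable sheaves with determinant $L$. The isomorphisms $\cF\simeq E$ compatible with determinants form a $\mu_r$-torsor on $S^\circ$. We claim that it is trivial.

If $S=\Spec R[u]$, this is purity of the branch locus. If $S$ is $uv=\varpi^k$, then the coarse curve is $xy=\varpi^{kr}$. The map to $M$ descends to the coarse curve, so we may take $\cF$ to be a pullback from it. The torsor then descends to the punctured coarse curve, whose fundamental group is $\ZZ/kr$. The fundamental group of $S^\circ$ is the subgroup of index $r$, on which every homomorphism to $\mu_r$ vanishes. This proves the claim.

Thus $E\simeq\cF$ over $S^\circ$. As $\cF$ is flat over $S^h$, which has depth two, $\cF$ is the pushforward of its restriction to $S^\circ$. Therefore $E\simeq\cF$ over $S^h$. So $E$ is transversal there, and stable on the special divisor.
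\end{proof}

\subsection{Gluing and contracting}
Suppose that $\cX'$ is the union of two closed substacks meeting along a splitting divisor. Transversal sheaves on $\cX'$ are equivalent to pairs of transversal sheaves on the two parts, with an isomorphism of their restrictions. This is the patching of flat modules over a fibre product of rings \cite[Th\'eor\`eme~2.2]{Fe}, applied to the local rings of $\sA'$. We use it here and in Section~\ref{sec:gluing}.

\begin{lemma}\label{Lem:contract}
Let $c:\cX''\to\cX'$ be a refinement inserting one bubble $\cP$. Let $E$ be an expanded sheaf on $\cX''$ for which $\cP$ is trivial. Then $c_*E$ is an expanded sheaf, and $c^*c_*E=E$.
\end{lemma}
\begin{proof}
We work over a strictly local ring $\cO'$ of $\cX'$ at a point of the image of $\cP$, where the gerbe is trivial. The morphism $c$ is the flat pullback of a modification $S''\to S'$ of local charts of $\sA'$, whose fibre over the origin is a reduced $\PP^1$. We have $Rc_*\cO=\cO$. Write $E|_\cP=\pi^*F$.

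Let $J$ be the ideal of this $\PP^1$. It is generated by the maximal ideal of the origin, so each $J^k/J^{k+1}$ is globally generated on $\PP^1$. By flatness,
\[
J^kE/J^{k+1}E=(J^k/J^{k+1})\boxtimes F,
\]
which has no $H^1$. The theorem on formal functions gives $R^1c_*(JE)=0$. So generators of $F$ lift to sections of $E$, and these generate $E$.

The kernel of the resulting surjection $\cO^{N_0}\to E$ is again flat over $S''$ and a pullback on $\cP$. Repeating the argument, we obtain an exact sequence
\[
\cO^{N_2}\to\cO^{N_1}\to\cO^{N_0}\to E\to0
\]
whose matrices have entries in $\cO'$. These matrices define a complex of free $\cO'$-modules, which is exact over the origin of $S'$. By the local criterion of flatness its cokernel $G$ is flat over $S'$. Its fibre over the origin is $F$, and $c^*G=E$. The projection formula gives $G=c_*E$. The isomorphism of determinants descends because $c_*\cO=\cO$.
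\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:proper}]
In view of Lemmas~\ref{Lem:MD} and~\ref{Lem:algebraic} and Propositions~\ref{Prop:finite-type} and~\ref{Prop:separated}, it remains to extend a minimal expanded sheaf $E_K$ over $R$.

Extend it over each piece by Proposition~\ref{Prop:limR} or~\ref{Prop:limF}. Where two pieces meet, the restrictions are two $R$-points of $\cM(\cD)$ extending the same $K$-point. Since $\cM(\cD)$ is separated, the gluing over $K$ extends. We obtain an expanded sheaf over $R$.

Suppose that a bubble of the closed fibre is the entire closed fibre of its piece. Then its energy is that of a bubble of $E_K$, so it is not trivial. Every trivial bubble can therefore be contracted without changing the generic fibre. Contract them one at a time by Lemma~\ref{Lem:contract}. The result is minimal by Lemma~\ref{Lem:minimal}.
\end{proof}

\section{Split expansions and the degeneration formula}

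\subsection{Virtual classes}
Let $\cM$ be $\cM^P(\cX/B)$ or $\cM^P(\cY_i,\cD)$, and let $\mathfrak B$ be $\fT_B$ or $\cT$ respectively. The derived stack of perfect twisted complexes with determinant $L$ on the universal expansion restricts to a derived enhancement of $\cM$. Its tangent complex relative to $\mathfrak B$ is
\[
T=R\Hom(E,E)_0[1];
\]
see \cite[Appendix~C]{TV} and \cite{STV}. The same construction applies to $\cM(\cD)$, where it gives the smooth stack itself.

\begin{lemma}
For an expanded sheaf, $\Ext^i(E,E)_0=0$ unless $i$ is $1$ or $2$.
\end{lemma}
\begin{proof}
The case $i=0$ is Lemma~\ref{Lem:minimal}. The expansion is Gorenstein and $E$ is perfect, so Serre duality disposes of $i>n$.

If $n=3$, then $\Ext^3(E,E)_0$ is dual to $\Hom(E,E\otimes\omega)_0$. Restrict such a homomorphism to the generic fibre of a component. That fibre is deformation equivalent to $D$, so its canonical bundle is trivial or of negative degree. By stability the restriction is a scalar or zero, and being trace-free it is zero. Since $E$ is transversal, the homomorphism vanishes.
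\end{proof}

Thus $q:\cM\to\mathfrak B$ has a perfect relative obstruction theory. We define $[\cM]^{\vir}=q^![\mathfrak B]$, using virtual pullback \cite{BF,Ma}. On the generic fibre this is the pullback of the usual virtual class of $M^P(X_\eta)$.

\subsection{The gluing map}\label{sec:gluing}
\begin{proof}[Proof of Theorem~\ref{Th:deg}]
The morphism $\fT_B\to B$ is flat, and virtual pullback commutes with Gysin maps. Hence
\[
\operatorname{sp}[\cM^P_\eta]^{\vir}=q^![\fT_0],
\]
where $\fT_0$ is the fibre of $\fT_B$ over $0$.

Let $\nu:\cT\times\cT\to\fT_0$ be the gluing map of \cite[Section~7.4]{ACFW}. Its source parametrizes expansions with a chosen splitting divisor. In a chart it is the map
\[
\coprod_i\{t_i=0\}\longrightarrow\{t_0\cdots t_\ell=0\}.
\]
So $\nu$ is finite, and $\nu_*[\cT\times\cT]=[\fT_0]$. Put $\cM^{\rm spl}=\cM_0^P\times_{\fT_0}(\cT\times\cT)$, and let $\gl$ be its projection to $\cM^P_0$. Virtual pullback commutes with finite pushforward \cite[Theorem~4.1]{Ma}, so
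\[
q^![\fT_0]=\gl_*q^![\cT\times\cT].
\]

Cutting along the chosen divisor defines a morphism over $\cT\times\cT$,
\begin{equation}\label{eq:split}
\cM^{\rm spl}\longrightarrow\coprod_{P_1+P_2-p=P}\cM^{P_1}(\cY_1,\cD)\times_{\cM(\cD)}\cM^{P_2}(\cY_2,\cD).
\end{equation}
It is an isomorphism. Indeed, transversal sheaves patch, and so do isomorphisms of line bundles. The stability conditions are imposed on one component or one divisor at a time. By Lemma~\ref{Lem:minimal}, so is minimality. As $\cM^{\rm spl}$ is of finite type, only finitely many terms are nonempty.

The morphism \eqref{eq:split} is defined on the derived enhancements as well. Write $E_1$, $E_2$ and $F$ for the restrictions of $E$ to the two halves and to the chosen divisor. Tensoring $R\mathcal{H}om(E,E)_0$ with the normalization sequence gives an exact triangle
\begin{equation}\label{eq:MV}
R\Hom(E,E)_0\to\bigoplus_{i=1,2}R\Hom(E_i,E_i)_0\to R\Hom(F,F)_0 .
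\end{equation}
So \eqref{eq:split} induces an isomorphism on tangent complexes, and is an equivalence of derived stacks.

The obstruction theory of $\cM^{\rm spl}$ is therefore compatible with those of the two factors and of the diagonal of the smooth stack $\cM(\cD)$. Functoriality of virtual pullback \cite[Theorem~4.8]{Ma} identifies $q^![\cT\times\cT]$ with the sum of the classes $\Delta^!([\cM^{P_1}]^{\vir}\times[\cM^{P_2}]^{\vir})$.
\end{proof}

\subsection{Numerical invariants}
\begin{proof}[Proof of Corollary~\ref{Cor:numbers}]
The complex $T$ is perfect on the whole of $\cM^P(\cX/B)$, so its characteristic classes commute with specialization. By \eqref{eq:MV}, its pullback to $\cM^{\rm spl}$ is $T_1+T_2-T_{\cM(\cD)}$ in $K$-theory. Apply $\Phi$ and take degrees in Theorem~\ref{Th:deg}.

Passing from $\cM_\eta^P$ to its coarse space multiplies degrees by $r$. The intersection number of two classes on $\cM(\cD)$ is $r$ times that of their pushforwards to $M(\cD)$. These two factors are the ones built into $Z_1$ and $Z_2$, which gives \eqref{eq:numbers}. In (R) the tangent bundle of $M(\cD)$ is trivial.

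Suppose that $n=3$ and that $\omega_{X/B}$ is trivial. The dualizing sheaf of an expanded pair is then $\cO(-\cD)$, where $\cD$ is its distinguished divisor. Serre duality gives $\chi(E,E)_0=-\chi(E,E(-\cD))_0$. Hence $2\chi(E,E)_0=\chi(F,F)_0$, where $F=E|_\cD$. So the virtual dimension of $\cM^P(\cY_i,\cD)$ is half the dimension of $M(\cD)$.
\end{proof}

Since Theorem~\ref{Th:deg} is an identity of cycles, other insertions are treated in the same way. For a perfect complex $\alpha$ of weight $-1$ on $\cG$, the complex $R\Gamma(E\otimes\alpha)$ splits as in \eqref{eq:MV}, which gives a formula for descendent invariants. One may also refine $P$ by fixing the numbers $\chi(E\otimes\alpha)$.

\section{Comparison with ordinary stable sheaves}

\subsection{Transport of the first Chern class}
We use the following theorem of van Bree, Gholampour, Jiang and Kool \cite[Section~1.3]{vBGJK}. Let $r$ be prime. Consider a smooth polarized family of surfaces with $H_1(-,\ZZ)=0$ over a smooth connected variety $U$, and a locally constant class $w\in H^2(-,\mu_r)$ with $w\cdot H$ prime to $r$. Then the virtual Chern numbers of the moduli spaces of stable $w$-twisted sheaves of rank $r$, in each virtual dimension, do not depend on the fibre. On a fibre where $w$ is the reduction of the class of a line bundle $\Lambda$, these spaces are the Gieseker moduli spaces with determinant $\Lambda$.

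\begin{proposition}\label{Prop:ordinary}
Suppose that the smooth fibres of $X\to B$ are pulled back from such a family. Let $S$ be any fibre over $U$, and let $\Lambda$ be a line bundle on $S$ with $\Lambda\cdot H$ prime to $r$. Suppose that some parallel transport $w$ of $c_1(\Lambda)$ modulo $r$ to $X_b$ is totally ramified. Then the virtual Chern numbers of $M_H(S;r,\Lambda,c_2)$ are given by \eqref{eq:numbers}, with $P$ chosen to give the same virtual dimension.
\end{proposition}
\begin{proof}
After a finite \'etale cover of $U$, the parallel transports form a locally constant class. By the theorem just quoted, we may compute on a very general smooth fibre of $X$ with the class $w$. That fibre is isomorphic to the geometric generic fibre, and Corollary~\ref{Cor:numbers} applies.
\end{proof}

\subsection{Surfaces in $\PP^3$}
\begin{proof}[Proof of Corollary~\ref{Cor:P3}]
Take a general pencil joining a smooth surface of degree $d$ to the union of a plane and a surface of degree $d-1$. Blowing up the plane in the total space gives a simple degeneration. Both components are simply connected, and one of them contains an exceptional curve meeting $D$ once. The Mayer--Vietoris sequence gives $H^3(Y_1\cup_DY_2,\ZZ/r)=0$.

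Collapsing $\Sigma$ to $D$ gives an exact sequence with coefficients in $\ZZ/r$,
\[
H^2(X_b)\to H^1(D)\to H^3(Y_1\cup_DY_2),
\]
whose first map is evaluation on rim tori. The curve $D$ is a plane curve of degree $d-1\ge3$. So some rim torus $\theta$ is nonzero modulo $r$.

Since $r\nmid d$, we have $H^2(X_b,\ZZ/r)=\langle H\rangle\oplus V$, where $V=H^\perp$ is nondegenerate and contains $\theta$. By Lefschetz theory, $V$ is spanned by the vanishing cycles, and they form one monodromy orbit up to sign. The Picard--Lefschetz formula then shows that $V$ is irreducible.

By assumption $c_1(\Lambda)$ has a nonzero component in $V$. The translates of this component span $V$, so one of them pairs nontrivially with $\theta$. As $r$ is prime, the corresponding transport of $c_1(\Lambda)$ is totally ramified. Now apply Proposition~\ref{Prop:ordinary}.
\end{proof}

\appendix
\section{Gerbes on the twisted special fibre}

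\subsection{Extension and ramification}
In this appendix $n=2$, and cohomology has coefficients in $\ZZ/r$, which we identify with $\mu_r$.

\begin{proposition}\label{Prop:flux}
After an \'etale base change, every class $w\in H^2(X_b)$ is the restriction of the class of a $\mu_r$-gerbe $\cG$ on $\cX$. Up to sign, the monodromy along a loop $\gamma\subset D$ of the torsor of weight one characters of $\cG$ is the value of $w$ on the rim torus over $\gamma$.
\end{proposition}
\begin{proof}
By proper base change, it suffices for the first claim to show that $H^2(\cX_0)\to H^2(X_b)$ is surjective.

The manifold $\Sigma$ is the unit circle bundle of the normal bundle $\cN$ of the stack $\cD$ in $\cY_1$. The specialization map $X_b\to\cX_0$ is the projection $\Sigma\to\cD$ on $\Sigma$, and a homeomorphism elsewhere. Excision and the Thom isomorphism give an exact sequence
\[
H^2(\cX_0)\to H^2(X_b)\to H^1(\cD)\to H^3(\cX_0).
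\]
The last map, followed by restriction to $\cD$, is the cup product with $\pm c_1(\cN)$. We show that this product is injective.

Consider the Leray spectral sequence of $\cD\to D$, with $E_2^{i,j}=H^i(D,H^j(B\mu_r))$. The ghost group acts faithfully on $\cN$. So multiplication by $c_1(\cN)$ gives isomorphisms $E_2^{i,j}\to E_2^{i,j+2}$. The graded pieces of $H^1(\cD)$ lie in $E_2^{0,1}$ and $E_2^{1,0}$. They inject into $E_2^{0,3}$ and $E_2^{1,2}$, and these two terms receive no differentials. This proves injectivity, and hence the first claim.

Over a loop $\gamma$ we have $\cD|_\gamma=\gamma\times B\mu_r$. The class of $\cG$ has a K\"unneth component in $H^1(\gamma)\otimes H^1(B\mu_r)=\Hom(\mu_r,\mu_r)$. This component is the automorphism by which $\gamma$ acts on the extension of the ghost group by $\mu_r$. It is therefore the monodromy of the weight one characters. The rim torus maps to $\gamma\times B\mu_r$ by the identity on $\gamma$ and by a generator of $\mu_r$ on the circle fibre. So the same component gives the value of $w$ on the rim torus.
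\end{proof}

\end{document}
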